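\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\TeV}{{~\rm TeV}}
\newcommand{\GeV}{{~\rm GeV}}
\newcommand{\mzp}{m_{Z'}}
\newcommand{\vp}{v_\Phi}
\newcommand{\LSM}{\Lambda_{\rm SM}}
\newcommand{\hc}{\text{h.c.}}

\begin{document}
\title{Hiding the $b\to s\ell^+\ell^-$ $Z'$ from $B_s$ Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deviation seen in $B\to K^*\mu^+\mu^-$ is well described by a shift of the coefficient $C_9$ common to electrons and muons. Let $f$ be the mass of a $Z'$ that produces this shift, divided by its electron coupling. LEP-2 bounds $f$ from below and $B_s$ mixing bounds it from above, both at about $5$--$6$~TeV, unless quark couplings are tuned against hadronic matrix elements. We construct a renormalizable, anomaly-free model in which an approximate $Z_4$ symmetry lifts the upper bound. The symmetry pairs the $Z'$ with a second vector boson that does not couple to leptons. For a simple Yukawa texture, the tree-level $B_s$ mixing amplitude at fixed $C_9$ and $f$ is multiplied by $-4|V_{ts}|^2\simeq-1/150$, and the tree-level $K$, $D$ and $B_d$ amplitudes vanish. We derive a selection rule that protects this suppression to all orders in the symmetric limit. We also compute the one-loop $D$ mixing amplitude and the leading effect of symmetry breaking by leptons. The full anomaly is reproduced for $6\TeV\lesssim f\lesssim65\TeV$.
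\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rare $B$ decays are sensitive to new physics at tens of TeV, and $B\to K^*\mu^+\mu^-$ has disagreed with Standard Model (SM) predictions for more than a decade. The ratios $R_{K^{(*)}}$ agree with the SM~\cite{RK}, which suggests an effect shared by electrons and muons,
\begin{equation}
\label{eq:H9}
\mathcal H_{\rm eff}=C_9\,(\bar s\gamma_\alpha P_Lb)(\bar e\gamma^\alpha e+\bar\mu\gamma^\alpha\mu)+\hc
\end{equation}
The usual dimensionless shift $\Delta\mathcal C_9$ is defined by $C_9=-G_F\alpha\lambda_t\Delta\mathcal C_9/(\sqrt2\pi)$, with $\lambda_t=V_{tb}V_{ts}^*$. LHCb finds $\Delta\mathcal C_9=-0.93^{+0.18}_{-0.16}$~\cite{LHCb}. Taking $|\lambda_t|=0.041$, we adopt the target
\begin{equation}
\label{eq:target}
|C_9|=(36\TeV)^{-2}~,\qquad \arg C_9=\arg\lambda_t~.
\end{equation}
Hadronic effects remain a possible explanation~\cite{hadronic,AGH}. Here we ask what follows if the cause is a heavy vector boson.

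Altmannshofer, Gori, Pospelov and Yavin~\cite{AGPY} obtained the muon term of Eq.~(\ref{eq:H9}) by gauging $L_\mu-L_\tau$. They coupled the $Z'$ to quarks through vector-like fermions, using the method of ref.~\cite{Fox}. Neutrino trident production and $B_s$ mixing confined the symmetry breaking scale to $0.75$--$1.8\TeV$. The upper limit has a general origin. Let $1/f$ and $r$ be the lepton and $bs$ couplings of a $Z'$, each divided by its mass. Then $|C_9|=r/f$, while the $B_s$ mixing amplitude is proportional to $r^2=|C_9|^2f^2$.

Once the $Z'$ couples to electrons, LEP-2 raises the lower limit on $f$ and the window nearly closes~\cite{BDG,GSSS}. For left-handed quark couplings, $B_s$ mixing requires $r<0.0045\TeV^{-1}$~\cite{GTV}. With Eq.~(\ref{eq:target}) this means $f<5.8\TeV$, which is about where LEP-2 loses sensitivity. FCC-ee is expected to cover all the remaining parameter space~\cite{GTV}.

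Two responses have been studied. One makes the electron coupling smaller than the muon coupling~\cite{PlanB,AGH}. This fits present data, but it lowers $R_K$ and leaves the bound on $r$ unchanged. The other adds a right-handed $bs$ coupling, about a tenth of the left-handed one, so that different operators cancel in the mixing amplitude~\cite{Crivellin,BS}. The analysis of Buras and Stangl~\cite{BS} shows that this allows much larger $r$. However, the ratio of the two couplings must be tuned to a number set by hadronic matrix elements.

We show that a symmetry can replace this tuning. We extend the construction of ref.~\cite{AGPY} to two $U(1)$ factors related by a $Z_4$ symmetry, with leptons charged under only one of them. The relative shift of the $B_s$ mixing amplitude changes from $+(f/17\TeV)^2$ to $-(f/207\TeV)^2$. The upper limits on $r$ and $f$ therefore grow by a factor of twelve, independently of hadronic matrix elements.

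Some ingredients are known. An imaginary $bs$ coupling reverses the sign of the mixing amplitude~\cite{DKL}. Degenerate bosons of a horizontal gauge group cancel in meson mixing, as noted by Cahn and Harari~\cite{CH} and used in models of flavor transfer~\cite{Darme}. The closest earlier attempt is that of Guadagnoli, Reboud and Sumensari~\cite{GRS}, who applied this cancellation to $b\to s\ell\ell$ with a horizontal $SU(2)$. Their lepton currents distinguish $e$ from $\mu$. They also found the degenerate limit to be excluded by $D$ mixing, and had to give up the cancellation. Our gauge group is abelian and has no generator that acts diagonally on the quark families, which avoids that problem. To our knowledge, no symmetry protection of $B_s$ mixing has been given before for a tree-level $Z'$ origin of Eq.~(\ref{eq:H9}).

Section~\ref{sec:model} defines the model and solves it at tree level. Section~\ref{sec:flavor} contains the matching to $C_9$ and the analysis of meson mixing. Leptonic constraints and two benchmarks follow in section~\ref{sec:lep}, and section~\ref{sec:out} concludes.

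\section{The Model}
\label{sec:model}

We add a gauge group $U(1)_x\times U(1)_y$, with bosons $Z'_x$, $Z'_y$ and a common coupling $g'$. The new scalars and quarks carry the charge vectors
\begin{equation}
\bm n_k=\left(\cos\tfrac{k\pi}{2},\,\sin\tfrac{k\pi}{2}\right),\qquad k=0,1,2,3\pmod 4~.
\end{equation}
Two SM-singlet scalars $\Phi_x$ and $\Phi_y$ have charges $\bm n_0$ and $\bm n_1$. We write $(\Phi_0,\Phi_1,\Phi_2,\Phi_3)=(\Phi_x,\Phi_y,\Phi_x^*,\Phi_y^*)$, so that $\Phi_k$ has charge $\bm n_k$. Omitting the Higgs portal, the potential is
\begin{align}
\label{eq:V}
V={}&-\mu^2\left(|\Phi_x|^2+|\Phi_y|^2\right)+\lambda_+\left(|\Phi_x|^2+|\Phi_y|^2\right)^2\nonumber\\
&+\lambda_-\left(|\Phi_x|^2-|\Phi_y|^2\right)^2~.
\end{align}
For positive $\mu^2$ and $\lambda_\pm$, its global minimum is $\langle\Phi_k\rangle=\vp/\sqrt2$ up to gauge transformations, with $\mu^2=2\lambda_+\vp^2$. Both vector bosons acquire the mass $\mzp=g'\vp$.

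The leptons, including three right-handed neutrinos, are neutral under $U(1)_y$. Their $U(1)_x$ charge is $Q_\ell(L_e+L_\mu-2L_\tau)$, with $Q_\ell>0$ a free parameter. Thus $Z'_x$ couples to $Q_\ell J_\ell$, where
\begin{equation}
J_\ell^\alpha=\bar e\gamma^\alpha e+\bar\mu\gamma^\alpha\mu-2\bar\tau\gamma^\alpha\tau+\text{neutrinos}~.
\end{equation}
The $SU(2)_L^2U(1)_x$ and $U(1)_Y^2U(1)_x$ anomalies vanish because the three charges add to zero. The other anomalies cancel within each family. The charged-lepton Yukawa matrix can mix only $e$ and $\mu$, which have equal charges, so $J_\ell$ conserves charged-lepton flavor.

The SM quarks are neutral under the new group. Their doublets $q^0_2$ and $q^0_3$ mix with four Dirac doublets $Q_k=(\mathbf3,\mathbf2)_{1/6}$ of charge $\bm n_k$:
\begin{equation}
\label{eq:mix}
\mathcal L_{\rm mix}=-\sum_k\bar Q_{kR}\left[MQ_{kL}+\Phi_k\left(i^ky_2q_2^0+y_3q_3^0\right)\right]+\hc
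\end{equation}
We take $y_{2},y_3>0$. The doublet $q_1$ does not appear, so these interactions conserve its number. Eqs.~(\ref{eq:V}) and~(\ref{eq:mix}), the kinetic terms of these fields and the vacuum are all invariant under the $Z_4$ transformation
\begin{align}
\label{eq:R}
R:\quad&\Phi_k\to\Phi_{k+1}~,\quad Q_k\to Q_{k+1}~,\quad q^0_2\to iq^0_2~,\nonumber\\
&(Z'_x,Z'_y)\to(Z'_y,-Z'_x)~.
\end{align}
This symmetry enforces the equal couplings, the equal masses and the phases $i^k$. It also forbids kinetic mixing among $Z'_x$, $Z'_y$ and hypercharge. It is broken by $Q_\ell$ and by the Yukawa couplings of the light quarks, much as custodial symmetry is broken in the SM. We impose $R$ on the remaining couplings at a scale $\Lambda>\vp$.

The quark mass matrix can be diagonalized exactly. The combinations $\psi_n=\frac12\sum_ki^{-nk}Q_k$ obey $\psi_n\to i^n\psi_n$ under $R$, and the mass terms are
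\begin{align}
-\mathcal L_m={}&M\sum_n\bar\psi_{nR}\psi_{nL}\nonumber\\
&+\sqrt2\,\vp\left(y_2\bar\psi_{1R}q_2^0+y_3\bar\psi_{0R}q_3^0\right)+\hc
\end{align}
Define $\tan\theta_j=\sqrt2y_j\vp/M$, with $s_j=\sin\theta_j$ and $c_j=\cos\theta_j$. The massless doublets are $q_1$ and
\begin{equation}
q_2=c_2q_2^0-s_2\psi_{1L}~,\qquad q_3=c_3q_3^0-s_3\psi_{0L}~.
\end{equation}
The heavy states of $R$ charge $0,1,2,3$ have masses $M/c_3$, $M/c_2$, $M$ and $M$.

The two hadronic gauge currents combine into
\begin{equation}
\label{eq:shift}
J_x^\alpha+iJ_y^\alpha=\sum_ki^k\bar Q_k\gamma^\alpha Q_k=\sum_n\bar\psi_{n+1}\gamma^\alpha\psi_n~.
\end{equation}
Light fields occur only in $\psi_{1L}\supset-s_2q_2$ and $\psi_{0L}\supset-s_3q_3$. With $J^\alpha=\bar q_2\gamma^\alpha q_3$ and $\epsilon=s_2s_3/2$, the light parts of the currents are therefore
\begin{equation}
\label{eq:currents}
J_x=\epsilon\,(J+J^\dagger)~,\qquad J_y=-i\epsilon\,(J-J^\dagger)~.
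\end{equation}
The scalars connect light doublets only to heavy states, so they give no tree-level four-fermion operator. Exchange of the vectors gives $[(Q_\ell J_\ell+J_x)^2+J_y^2]/(2\vp^2)$, or
\begin{equation}
\label{eq:Heff}
\mathcal H_{\rm eff}=\frac{J_\ell\cdot J_\ell}{2f^2}+\frac rf\,J_\ell\cdot(J+J^\dagger)+2r^2\,J\cdot J^\dagger~,
\end{equation}
where
\begin{equation}
f=\frac{\vp}{Q_\ell}~,\qquad r=\frac{s_2s_3}{2\vp}~.
\end{equation}
The operator $J\cdot J$ has canceled between the two bosons. The semileptonic operator survives because only $Z'_x$ contributes to it. Eq.~(\ref{eq:Heff}) holds for any $\theta_2$ and $\theta_3$. We neglect electroweak corrections of order $m_t^2/M^2$, which is $3\times10^{-3}$ for $M=3\TeV$.

It remains to relate the $q_i$ to mass eigenstates. We assume the Higgs Yukawa textures
\begin{equation}
\label{eq:texture}
Y_u=\begin{pmatrix}\times&\times&0\\ \times&\times&0\\0&0&\times\end{pmatrix},\qquad
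Y_d=\begin{pmatrix}\times&0&\times\\0&\times&\times\\0&0&\times\end{pmatrix},
\end{equation}
with rows labeled by the doublets. The Cabibbo angle then comes from the up sector, and mixing with the third family comes from the down sector. The top Yukawa coupling respects $R$. Top-Yukawa running and the mixing with the $Q_k$ only rescale rows, so both preserve the zeros.

The form of $Y_u$ makes $q_3$ the top doublet. In the down sector $Y_dY_d^\dagger={\rm diag}(D_1,D_2,0)+ww^\dagger$, where $w$ is the third column. An eigenvector with eigenvalue $y^2$ has components proportional to $w_i/(D_i-y^2)$, with $D_3=0$. The overlap of $d_L$ with $q_2$ is thus about $|V_{td}V_{ts}|m_d^2/m_s^2\sim10^{-6}$, which we neglect. Orthonormality then fixes the lower components of the doublets,
\begin{subequations}
\label{eq:basis}
\begin{align}
q_3&\supset V_{td}\,d_L+V_{ts}\,s_L+V_{tb}\,b_L~,\\
q_2&\supset e^{i\phi}\left(V_{tb}^*\,s_L-V_{ts}^*\,b_L\right)/\kappa~.
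\end{align}
\end{subequations}
Here $\kappa^2=1-|V_{td}|^2\simeq1$, and $\phi$ is a free phase. The doublet $q_1$ is the part of the $d$ doublet orthogonal to $q_3$. Up to a phase, its upper component is $(V_{ud}^*u_L+V_{cd}^*c_L)/\kappa$.

\section{The {\boldmath $b\to s\ell^+\ell^-$} anomaly and flavor constraints}
\label{sec:flavor}

Inserting Eq.~(\ref{eq:basis}) into Eq.~(\ref{eq:Heff}) gives the operator of Eq.~(\ref{eq:H9}), with
\begin{equation}
C_9=\frac{r}{\kappa f}\left(e^{-i\phi}V_{tb}^2-e^{i\phi}V_{ts}^{*2}\right).
\end{equation}
We choose $\phi$ so that $e^{-i\phi}V_{tb}^2$ has the phase of $\lambda_t$. Then $C_9$ has this phase too, and $|C_9|=r/f$ to better than $1\%$. Eq.~(\ref{eq:target}) is satisfied for
\begin{equation}
\label{eq:fit}
s_2s_3=Q_\ell\left(\frac{f}{25.5\TeV}\right)^2 .
\end{equation}
A solution exists for any $f$ if $Q_\ell$ is small enough. We now determine how large meson mixing allows $f$ to be.

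{\bf {\boldmath $B_s$} mixing in general:} Consider first any set of heavy real vector bosons, with left-handed $bs$ couplings and equal vector couplings to $e$ and $\mu$. Collect these couplings, each divided by the mass of its boson, into a complex vector $\bm\rho$ and a real vector $\bm\ell$. At tree level $C_9=\bm\rho\cdot\bm\ell$, and four-lepton processes measure $1/f^2=\bm\ell\cdot\bm\ell$. The operator $(\bar s\gamma_\alpha P_Lb)^2$ has the coefficient $C_2=\bm\rho\cdot\bm\rho/2$. The operator $(\bar s\gamma_\alpha P_Lb)(\bar b\gamma^\alpha P_Ls)$ has the coefficient $C_0=\bm\rho^*\cdot\bm\rho$. Writing $\bm\rho=C_9f^2\bm\ell+\bm\rho_\perp$, with $\bm\rho_\perp\cdot\bm\ell=0$, we find
\begin{subequations}
\label{eq:general}
\begin{align}
2C_2&=C_9^2f^2+\bm\rho_\perp\cdot\bm\rho_\perp~,\\
C_0&=|C_9|^2f^2+\bm\rho_\perp^*\cdot\bm\rho_\perp~.
\end{align}
\end{subequations}

The SM value of $C_2$ is $\lambda_t^2/\LSM^2$, where
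\begin{equation}
\LSM^{-2}=\frac{G_F^2m_W^2S_0}{4\pi^2}=(4.42\TeV)^{-2}
\end{equation}
for $S_0=2.3$. The new operator is the SM one, so its matrix element cancels in $\delta_s=M_{12}/M_{12}^{\rm SM}-1$. We omit the running from $\mzp$ to the weak scale, which changes $\delta_s$ by about a tenth of its value. A single boson has $\bm\rho_\perp=0$, and hence
\begin{equation}
\label{eq:single}
\delta_s^{(1)}=\frac{|C_9|^2f^2\LSM^2}{2|\lambda_t|^2}=\left(\frac{f}{17\TeV}\right)^2 .
\end{equation}
Throughout we require $|\delta_s|<10\%$. This gives $f<5.4\TeV$, close to the bound of ref.~\cite{GTV}. The limit of $1.8\TeV$ in ref.~\cite{AGPY} was stronger because the data then favored a large right-handed coupling as well.

If all the $bs$ couplings are real up to a common phase, $\bm\rho_\perp\cdot\bm\rho_\perp$ has the phase of $C_9^2$, and extra bosons only increase $|C_2|$. For arbitrary phases, Eq.~(\ref{eq:general}) and $|\bm\rho_\perp\cdot\bm\rho_\perp|\le\bm\rho_\perp^*\cdot\bm\rho_\perp$ imply
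\begin{equation}
\label{eq:ineq}
C_0+2|C_2|\ge2|C_9|^2f^2~.
\end{equation}
A four-quark interaction that grows as $f^2$ is thus unavoidable, but it can be moved from $C_2$ into the harmless $C_0$. Our model does so with the smallest possible number of bosons, and it saturates Eq.~(\ref{eq:ineq}) up to terms of order $|V_{ts}|^2$.

{\bf Meson mixing at tree level:} For either the up or the down sector, expand $\bar q_a\gamma^\alpha q_a\supset\sum_{ij}P^a_{ij}\,\bar\chi_i\gamma^\alpha P_L\chi_j$ in mass eigenstates $\chi_i$. The $P^a$ are rank-one projectors that add to the identity. For $i\ne j$, the last term of Eq.~(\ref{eq:Heff}) gives
\begin{equation}
\label{eq:tree}
\mathcal H_{\Delta F=2}=2r^2P^2_{ij}P^3_{ij}\,(\bar\chi_i\gamma_\alpha P_L\chi_j)^2+\hc
\end{equation}
From Eq.~(\ref{eq:basis}) and the form of $q_1$,
\begin{subequations}
\label{eq:P}
\begin{align}
&P^3_{ij}=V_{ti}^*V_{tj}\qquad(i,j=d,s,b)~,\\
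&P^2_{ds}=P^2_{db}=0~,\qquad P^2_{sb}=-\lambda_t/\kappa^2~,\\
&P^3_{uc}=0~,\qquad P^2_{uc}=-V_{ud}V_{cd}^*/\kappa^2~.
\end{align}
\end{subequations}
The $K$, $B_d$ and $D$ amplitudes all vanish. For $B_s$ we obtain $C_2=-2r^2\lambda_t^2/\kappa^2$, so that
\begin{equation}
\label{eq:main}
\delta_s\simeq-2r^2\LSM^2\simeq-4|\lambda_t|^2\,\delta_s^{(1)}=-\left(\frac{f}{207\TeV}\right)^2 .
\end{equation}
The same $10\%$ requirement now reads
\begin{equation}
\label{eq:bound}
r\lesssim0.05\TeV^{-1}\quad\Rightarrow\quad f\lesssim65\TeV~.
\end{equation}
This is our main result. To obtain the same suppression from the mechanism of refs.~\cite{Crivellin,BS}, the ratio of right- to left-handed couplings would have to be tuned to about $0.7\%$.

Eq.~(\ref{eq:tree}) also shows what depends on the texture. The factor $|V_{ts}|^2$ in $B_s$ mixing appears whenever the $q_a$ differ from the mass eigenstates by CKM-sized angles. The vanishing of the other three amplitudes relies on the zeros in Eq.~(\ref{eq:texture}). A $d_L$ component $\theta_d$ in $q_2$ would shift the top-quark part of the kaon amplitude by a fraction $|\delta_s\theta_d/V_{td}V_{ts}|$. Keeping this below $10\%$ requires $\theta_d\lesssim(1.2\TeV/f)^2$. If the $q_a$ were instead aligned with the down quarks, all three down-type amplitudes would vanish. A CP-violating charm amplitude $2r^2V_{us}V_{cs}^*V_{ub}V_{cb}^*$ would then remain.

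{\bf Meson mixing to all orders:} Box diagrams give an important contribution to $B_s$ mixing in ref.~\cite{AGPY}. We must check that they do not undo Eq.~(\ref{eq:main}). Set $Q_\ell=0$ and neglect all Higgs Yukawa couplings except that of the top quark, keeping the basis of Eq.~(\ref{eq:basis}). Then $R$ is exact and unbroken. Perturbation theory also conserves baryon number, the number of $q_1$ doublets, and the number of each light right-handed quark.

The last of these laws restricts $\Delta F=2$ four-quark operators to left-handed fields. Such an operator changes the number of $q_2$ doublets by at most two. Since $R$ conserves that number modulo four, it cannot change at all. Baryon number and $q_1$ number then fix the number of $q_3$ doublets. Every allowed operator therefore has the flavor content $\bar q_aq_a\bar q_bq_b$. It is self-conjugate, so its coefficient is real, and it contributes to meson mixing in proportion to $P^a_{ij}P^b_{ij}$.

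By Eq.~(\ref{eq:P}) and $\sum_aP^a=1$, each off-diagonal $P^a_{ij}$ is a real multiple of $V_{ti}^*V_{tj}$ in the down sector. Likewise, $P^a_{uc}$ is a real multiple of $V_{ud}V_{cd}^*$. In both cases the multiple is at most $1/\kappa^2$ in magnitude. To all orders in the couplings we have kept,
\begin{equation}
\label{eq:rule}
M_{12}^{K,B_d,B_s}\propto(V_{ti}^*V_{tj})^2~,\qquad M_{12}^D\propto(V_{ud}V_{cd}^*)^2~,
\end{equation}
with real coefficients.

Down-type amplitudes thus keep the CKM suppression and the phase of the SM top box. Boxes of new particles change them by a relative amount of order $\LSM^2\max(\mzp^2,M^2)/(16\pi^2\vp^4)$, which is below $10^{-3}$ in our benchmarks. The charm amplitude is only Cabibbo suppressed, so we calculate it.

{\bf Charm mixing at one loop:} We need the coefficient $C_{22}$ of $(\bar q_2\gamma_\alpha q_2)^2$. Penguin diagrams attach a flavor-universal current and do not give $\Delta C=2$. An induced $\bar q_2q_2Z'$ vertex is forbidden by $R$. This leaves the boxes, which we evaluate in Feynman gauge.

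The radial modes of $\Phi_x\pm\Phi_y$ are real scalars of $R$ charge 0 and 2. They connect $q_2$ only to $\psi_{1R}$ and $\psi_{3R}$, respectively. For each of them, the direct and crossed boxes differ by the sign of one fermion momentum and cancel. They form no mixed boxes with each other or with the vectors, because the intermediate fermions differ.

By Eq.~(\ref{eq:shift}), the field $X=(Z'_x-iZ'_y)/\sqrt2$ couples like a $W$ boson,
\begin{equation}
\mathcal L=-\frac{g'}{\sqrt2}X_\alpha\sum_n\bar\psi_{n+1}\gamma^\alpha\psi_n+\hc
\end{equation}
Together with its Goldstone partner, it connects $q_2$ to three states $F$. Their squared mixing factors $w_F$ and mass ratios $x_F=M_F^2/\mzp^2$ are
\begin{equation}
\begin{array}{c|ccc}
R\text{ charge}&2&0&0\\ \hline
w_F&s_2^2&s_2^2s_3^2&s_2^2c_3^2\\
x_F&~x\equiv M^2/\mzp^2~&0&~x_0\equiv x/c_3^2
\end{array}
\end{equation}
Two states of equal $R$ charge give the SM $\Delta F=2$ box, $E_+$. Two states of different charge give the box of $K\to\pi\nu\bar\nu$, $E_-$. In integral form these functions are~\cite{IL}
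\begin{equation}
E_\pm(z,z')=\pm\int_0^\infty\!dt\,\frac{a_\pm t^2+zz'(2t+t^2/4)}{(t+1)^2(t+z)(t+z')}~,
\end{equation}
with $a_+=1$ and $a_-=4$. They are normalized so that $E_+(z,z)-2E_+(z,0)+E_+(0,0)=S_0(z)$. Summing over both fermion lines gives
\begin{equation}
C_{22}=\frac{g'^4}{128\pi^2\mzp^2}\sum_{F,F'}w_Fw_{F'}E_\pm\equiv\frac{s_2^4\,\mzp^2}{128\pi^2\vp^4}\,B~.
\end{equation}
To do the sum, let $x_1=x_0-x=s_3^2x_0$ and note that
\begin{align}
h(t)&\equiv\frac{x\,x_1}{(t+x)(t+x_0)}=\frac{x}{t+x}-\frac{c_3^2x_0}{t+x_0}\nonumber\\
&=t\left(\frac{s_3^2}{t}+\frac{c_3^2}{t+x_0}-\frac1{t+x}\right).
\end{align}
Splitting $a_-=1+3$, all terms except the one proportional to 3 combine into $h^2$:
\begin{align}
B=\int_0^\infty\!\frac{dt}{(t+1)^2}\bigg[&\left(1+2t+\frac{t^2}{4}\right)h^2\nonumber\\
&-\frac{6t\,(t+x_1)}{(t+x)(t+x_0)}\bigg]~.
\end{align}
Since $h\le s_3^2x/(t+x)$, the first term contributes between $0$ and $s_3^4x$. For $x\ge1$ the magnitude of the second is at most $6\int_0^\infty dt\,t/(t+1)^3=3$. Hence $-3\le B\le s_3^4x$.

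The coefficient of $(\bar u\gamma_\alpha P_Lc)^2$ is $C_D=(P^2_{uc})^2C_{22}$. Using $s_2/\vp=2r/s_3$, we obtain for $M\ge\mzp$
\begin{equation}
\label{eq:CD}
|C_D|\le|V_{ud}V_{cd}|^2\,\frac{r^4}{8\pi^2}\,\max\left(\frac{3\mzp^2}{s_3^4},\,M^2\right).
\end{equation}
Its contribution to $x_D=\Delta M_D/\Gamma_D$ is $\frac23f_D^2m_DB_D|C_D|/\Gamma_D$. We take $f_D=0.212\GeV$, and $B_D\simeq0.55$ for the bag parameter including QCD running. Requiring that this not exceed the measured $x_D\simeq0.4\%$~\cite{HFLAV} gives
\begin{equation}
\label{eq:Dlimit}
|C_D|\lesssim2\times10^{-7}\TeV^{-2}~.
\end{equation}
The phase of $C_D$ agrees with that of the dominant SM amplitude to about $10^{-3}$, so CP violation gives no stronger limit. For $\mzp=M=3\TeV$, $s_3^2=3/4$ and $r=0.05\TeV^{-1}$, Eq.~(\ref{eq:CD}) gives $1.8\times10^{-7}\TeV^{-2}$. The whole range of Eq.~(\ref{eq:bound}) is therefore accessible, although its upper end needs large $\theta_3$ and vectors near $3\TeV$.

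{\bf Breaking of {\boldmath $R$} by the leptons:} We now restore $Q_\ell$. The lepton charges add to zero, so no kinetic mixing is generated by one-loop running. The leading effect is that the two gauge couplings run differently. This splits the parameters of $(\Phi_x,Q_0,Q_2)$ from those of $(\Phi_y,Q_1,Q_3)$.

The tree-level problem can still be solved exactly. Let $t_{ja}=y_{ja}v_a/(\sqrt2M_a)$, where $a=x$ for even $k$ and $a=y$ for odd $k$. The massless doublets have $Q_k$ components $-i^kt_{2a}/N_2$ and $-t_{3a}/N_3$, with $N_j^2=1+2t_{jx}^2+2t_{jy}^2$. They are orthogonal, because the terms $k$ and $k+2$ cancel. Eq.~(\ref{eq:currents}) then holds with $\epsilon_a=2t_{2a}t_{3a}/(N_2N_3)$. The Hamiltonian gains the term $\frac12(r_x^2-r_y^2)J\cdot J+\hc$, where
\begin{equation}
r_a=\frac{\epsilon_a}{v_a}=\frac{y_{2a}y_{3a}v_a}{M_a^2N_2N_3}~.
\end{equation}
Let $\Delta$ denote an $x$ parameter minus its $y$ partner. To first order, $\delta_s$ shifts by $\eta\,\delta_s^{(1)}$, with
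\begin{equation}
\label{eq:eta}
\eta=2\Delta\ln(y_2y_3)-4\Delta\ln M+\Delta\ln\vp^2~.
\end{equation}

We evaluate $\eta$ at the first non-vanishing order in $L=\ln(\Lambda/\vp)$, keeping the leading logarithm. The leptons add $\frac23\cdot4\cdot6\,Q_\ell^2g'^3=16Q_\ell^2g'^3$ to $16\pi^2\beta_{g_x}$. At a scale $E$ this gives $\Delta g^2=-2Q_\ell^2g'^4\ln(\Lambda/E)/\pi^2$. Suppose a parameter $p$ has $16\pi^2\beta_p\supset F(g^2)$. Integrating from $\Lambda$ down to $\vp$, it is split by
\begin{equation}
\Delta p=\xi\,\frac{dF}{dg^2}~,\qquad \xi=\frac{Q_\ell^2g'^4L^2}{16\pi^4}~.
\end{equation}
The one-loop gauge terms are~\cite{RGE} $F=-3g^2y_j$, $-6g^2M$, $-6g^2\mu^2$ and $-12g^2\lambda+6g^4$. Here $\lambda=\lambda_++\lambda_-$ is the coefficient of $|\Phi_a|^4$. Therefore
\begin{align}
\Delta\ln y_j&=-3\xi~,&\Delta\ln M&=-6\xi~,\nonumber\\
\Delta\ln\mu^2&=-6\xi~,&\Delta\lambda&=12(g'^2-\lambda)\xi~.
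\end{align}
The difference of the two minimization conditions is $\Delta\mu^2=\vp^2\Delta\lambda+2\lambda_-\Delta\vp^2$. With $\mu^2=2\lambda_+\vp^2$, it gives $\Delta\ln\vp^2=6(1-g'^2/\lambda_-)\xi$. Eq.~(\ref{eq:eta}) becomes $\eta=6(3-g'^2/\lambda_-)\xi$. Since $Q_\ell g'f=\mzp$, we arrive at
\begin{equation}
\label{eq:leptonloop}
\eta\,\delta_s^{(1)}=\frac{3g'^2L^2}{8\pi^4}\left(3-\frac{g'^2}{\lambda_-}\right)\left(\frac{\mzp}{17\TeV}\right)^2 .
\end{equation}

This correction does not grow with $f$, because a larger $f$ also means a weaker lepton coupling. For $\mzp=3\TeV$, $g'\le0.5$, $\lambda_-\ge g'^2/6$ and $L=5$, it is below $0.3\%$. We assume that no heavier states break $R$ strongly. Such states would split the scalar masses through the usual quadratic sensitivity of fundamental scalars.

{\bf Other searches:} The model predicts SM values of $R_{K^{(*)}}$. There is no tree-level contribution to $B_s\to\mu^+\mu^-$, since $J_\ell$ is a vector current. For taus the shift is $\Delta\mathcal C_9\simeq+1.9$. The $b\to d\ell\ell$ coefficient is only $|V_{td}V_{ts}|$ times the $b\to s\ell\ell$ one. Thus $B\to\pi\mu^+\mu^-$ receives no significant shift, unlike in a charm-loop explanation~\cite{AGH}.

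In $b\to s\nu\bar\nu$, the three flavors shift the SM coefficient $\mathcal C_L\simeq-6.3$~\cite{nunu} by $(1,1,-2)\,\Delta\mathcal C_9/2$. The interference cancels in the sum over flavors, as it does in ref.~\cite{AGPY}. The rates rise by $\Delta\mathcal C_9^2/(2\mathcal C_L^2)\simeq1\%$.

At the LHC, $Z'_x$ is produced mainly by $b\bar s$ and $s\bar b$ fusion. Its couplings are $g_q=r\mzp$ and $g_\ell=\mzp/f$. Counting its decays to SM fermions gives
\begin{equation}
g_q^2\,{\rm BR}(\mu^+\mu^-)\le\frac{2g_q^2g_\ell^2}{12g_q^2+18g_\ell^2}\le\frac{|C_9|\mzp^2}{\sqrt{216}}~.
\end{equation}
At $3\TeV$ this is $5\times10^{-4}$. For the best-fit $Z'$ of ref.~\cite{PlanB}, produced by $b\bar b$ fusion, the corresponding factor at the same mass is fifty times larger. Dimuon searches exclude that boson only below about $1.2\TeV$~\cite{ABB}. We therefore expect $\mzp\ge3\TeV$ to be allowed, although we have not recast the searches.

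\section{Constraints from leptonic processes}
\label{sec:lep}

Only $Z'_x$ couples to leptons. At energies well below its mass, leptonic observables depend on the single scale $f$.

\bigskip
$\bullet$ {\bf Lepton pairs at LEP-2.} Eq.~(\ref{eq:Heff}) gives vector contact interactions of strength $1/f^2$ in $e^+e^-\to\mu^+\mu^-$ and $2/f^2$ in $e^+e^-\to\tau^+\tau^-$. For the relevant signs, LEP-2 limits each to about $4\pi/(16\TeV)^2$~\cite{LEP}. The muon channel gives $f\gtrsim4.5\TeV$, and the tau channel gives
\begin{equation}
\label{eq:LEP}
f\gtrsim6\TeV~.
\end{equation}
With these charges, a single $Z'$ would have no allowed range under Eq.~(\ref{eq:single}) and our $10\%$ requirement.

\bigskip
$\bullet$ {\bf Neutrino tridents and {\boldmath $(g-2)_\mu$}.} The formulas of ref.~\cite{AGPY} apply with their symmetry breaking scale replaced by $f$. The vector coefficient $1+4s_W^2$ of the trident amplitude increases by $2(246\GeV/f)^2$, and $\Delta a_\mu=m_\mu^2/(12\pi^2f^2)$. Given Eq.~(\ref{eq:LEP}), the trident cross section changes by less than $0.3\%$ and $\Delta a_\mu<3\times10^{-12}$.

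\bigskip
$\bullet$ {\bf Neutrino masses.} We do not specify a neutrino mass model. Realistic mixing may need further scalars with $U(1)_x$ charge $nQ_\ell$, and a potential that leaves no light Goldstone boson. A vacuum expectation value $v_S$ of such a scalar raises the squared mass of $Z'_x$ by a fraction $(nv_S/f)^2$. This shifts $\delta_s$ by $-(nv_S/17\TeV)^2$, which is independent of $f$ and below $1\%$ for $nv_S<1.7\TeV$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
&A&B\\ \hline
$Q_\ell$&$1$&$1/6$\\
$\vp$ [TeV]&$15$&$8$\\
$s_2^2=s_3^2$&$0.35$&$0.60$\\
$g'$&$0.20$&$0.38$\\
$y_2=y_3$&$0.10$&$0.32$\\ \hline
$f$ [TeV]&$15$&$48$\\
$|C_9|^{-1/2}$ [TeV]&$36$&$36$\\
$\delta_s^{(1)}$ for one $Z'$, Eq.~(\ref{eq:single})&$+79\%$&$+820\%$\\
$\delta_s$ in this model, Eq.~(\ref{eq:main})&$-0.5\%$&$-5.5\%$\\
Lepton loops, Eq.~(\ref{eq:leptonloop})&$<0.04\%$&$<0.13\%$\\
$|C_D|$ [TeV$^{-2}$], Eq.~(\ref{eq:CD})&$<3\times10^{-9}$&$<1\times10^{-7}$
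\end{tabular}
\end{ruledtabular}
\caption{Two benchmarks with $\mzp=M=3\TeV$. The lepton-loop entries are magnitudes, for $L=5$ and $\lambda_-\ge g'^2/6$.}
\label{tab:bench}
\end{table}

\bigskip
$\bullet$ {\bf Allowed range.} Eqs.~(\ref{eq:bound}) and~(\ref{eq:LEP}) leave the window
\begin{equation}
6\TeV\lesssim f\lesssim65\TeV~,
\end{equation}
with the masses subject to Eqs.~(\ref{eq:CD}) and~(\ref{eq:Dlimit}). Table~\ref{tab:bench} lists two weakly coupled points. Both reproduce the anomaly, and both would be excluded by a wide margin with a single left-handed $Z'$. For $Q_\ell=1$, Eq.~(\ref{eq:fit}) implies $f<25.5\TeV$ and hence $|\delta_s|\lesssim1.5\%$. In that case $B_s$ mixing imposes no constraint at all.

\section{Outlook and Conclusions}
\label{sec:out}

In $Z'$ models of the $b\to s\ell^+\ell^-$ anomaly, $B_s$ mixing forces the lepton coupling to be large, and with electron--muon universality this pushes the models up against LEP-2. We have shown that an approximate $Z_4$ symmetry weakens this link by a factor of about 150 in the amplitude. The upper limit on $f$ rises from $5$--$6\TeV$ to about $65\TeV$, with no tuning against hadronic matrix elements. A selection rule protects the suppression against symmetric loops, and the leading lepton-loop correction is small and independent of $f$.

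The result rests on two structural assumptions: the symmetry $R$ at the scale $\Lambda$, and the texture zeros of Eq.~(\ref{eq:texture}) together with the decoupling of $q_1$. We have not derived them from a theory of flavor. Our numerical limits come from the analytic expressions above and are not the result of a global fit.

The four-lepton interaction that accompanies the anomaly can be two orders of magnitude weaker than in an untuned single-$Z'$ model. The conclusion that FCC-ee will cover the whole parameter space~\cite{GTV} must therefore be re-examined for this class. At large $f$ the characteristic signals lie in flavor physics. They are a deficit of several percent in $\Delta M_s$ with an unchanged mixing phase, SM-like $B_d$ and kaon mixing, and a CP-conserving contribution to $D$ mixing.

\end{document}
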